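\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\pagestyle{plain}
\title{On Linear-Size Clustering Induced Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a {\em clustering induced Voronoi diagram (CIVD)} of a set $P$ of $n$ points in $\R^d$, every subset of $P$ is a site, and each point of the space goes to the site with the largest joint influence on it. Chen, Huang, Liu, and Xu constructed $(1-\epsilon)$-approximate CIVDs with $O(n\log n)$ cells, in $O(n\log^{\max\{3,d+1\}}n)$ time for the vector CIVD and $O(n\log^2n)$ time for the density-based CIVD. For fixed $d\ge2$ and $\epsilon$, we build both diagrams with $O(n)$ cells in $O(n\log n)$ time, and prove that this is optimal for box-shaped cells. Linear size holds for every local, subadditive influence function that is homogeneous of nonzero degree. It fails for the full class of Chen et al., where $\Omega(n\log n)$ cells can be necessary whatever their shape. We also study the dependence on $\epsilon$. For the vector CIVD the optimal number of box-shaped cells is $\Theta(n/\epsilon^{d-1})$, and the same method gives ordinary approximate Voronoi diagrams of this size. For the density-based CIVD it lies between $\Omega(n/\epsilon^{d-3/4})$ and $O(n/\epsilon^d)$.
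\end{abstract}

\section{Introduction}

A Voronoi diagram divides space among sites that compete individually. Chen, Huang, Liu, and Xu \cite{CHLX} introduced a model in which sites can join forces. Given a set $P$ of $n$ points in $\R^d$, an {\em influence function} $F(C,q)$ measures the joint influence of a subset $C\subseteq P$ on a point $q$, and the {\em clustering induced Voronoi diagram} (CIVD) assigns $q$ to a subset of maximum influence. Their two main examples are the {\em vector CIVD}, where $F$ is the length of a sum of forces of magnitude $\norm{p-q}^{-t}$, and the {\em density-based CIVD}, where $F$ is the density of $C$ in its smallest enclosing ball centered at $q$.

Although there are $2^n$ sites, small approximate diagrams exist. The approximate influence decomposition of \cite{CHLX} yields $O(n\log n)$ cells for any function with three properties: similarity invariance, locality, and local domination. It leads to construction times of $O(n\log^{\max\{3,d+1\}}n)$ for the vector CIVD with $t\ge1$, and $O(n\log^2n)$ for the density-based CIVD. We know of no later improvement. Three questions remain: (I) Can the two diagrams have linear size and be built in $O(n\log n)$ time? (II) Do the three properties alone give linear size? (III) How does the size depend on $\epsilon$?

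We answer (I) positively. For every $t>0$, we construct a $(1-\epsilon)$-approximate vector CIVD with $O(n/\epsilon^{d-1})$ cells (Theorem \ref{th-vec}), and we construct a density-based CIVD with $O(n/\epsilon^d)$ cells (Theorem \ref{th-den}). Both take $O(n\log n+n/\epsilon^{4d})$ time. Each cell is a box or the difference of two boxes, and each site is described by $O(1)$ numbers. For such cells, $\Omega(n\log n)$ time is necessary (Theorem \ref{th-time}).

The answer to (II) is negative. We give a function with the three properties that needs $\Omega(n\log n)$ distinct sites (Theorem \ref{th-gen}), so the general size bound of \cite{CHLX} is tight. Linear size does hold if local domination is replaced by subadditivity, which both examples satisfy (Theorem \ref{th-lin}).

We settle (III) for the vector CIVD by a matching lower bound of $\Omega(n/\epsilon^{d-1})$ (Theorem \ref{th-lbvec}). The density-based CIVD is strictly harder, since it can need $\Omega(n/\epsilon^{d-3/4})$ cells (Theorem \ref{th-lbden}). We do not determine its exact exponent.

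Several lines of work are related to ours. Huang, Chen, and Xu \cite{HCX} treat prescribed clusters of total size $N$ and obtain diagrams of size $O(N\log N)$. Har-Peled and Kumar study approximate diagrams for the $k$-th nearest neighbor \cite{HK14} and for general distance functions \cite{HK15}. For the ordinary approximate Voronoi diagram \cite{Har01} with one site per box-shaped cell, the known size bounds are $\Omega(n/\epsilon^{d-1})$ \cite{AM} and $O(n\epsilon^{1-d}\log(1/\epsilon))$ \cite{AMM}. Gudmundsson, Seybold, and Wong \cite{GSW} extend the upper bound to weighted sites and note that the optimal unweighted size is open. Corollary \ref{cor-avd} removes the logarithm, using rectangular boxes where these works use cubes.

Our box-tree follows the one in \cite{CHLX}, including the recording of distant points. Its regions have separation properties like those in \cite{AMM}, and passing far-field sums down the tree is the idea of the fast multipole method \cite{GR}. Lemma \ref{lm-convex} is in the spirit of the weak-type estimates for functions of bounded variation in \cite{CDPX}; we prove it directly.

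Section \ref{sec-ov} outlines the approach, and Section \ref{sec-inf} states the conditions on the influence function. Section \ref{sec-dec} gives the decomposition. Sections \ref{sec-vec} and \ref{sec-den} apply it to the two problems, and Section \ref{sec-lb} proves the lower bounds.

\section{Overview of Linear-Size CIVD}
\label{sec-ov}

Throughout, $P$ consists of $n\ge2$ distinct points, $d\ge2$ is fixed, and influences are evaluated only at points $q\notin P$. We put $F(\emptyset,q)=0$ and $M(A,q)=\max_{C\subseteq A}F(C,q)$.

\begin{definition}
A site $C\subseteq P$ is {\em $\epsilon$-valid} at $q$ if $F(C,q)\ge(1-\epsilon)M(P,q)$. A {\em $(1-\epsilon)$-approximate CIVD} is a partition of $\R^d$ into cells, each with a site that is $\epsilon$-valid throughout the cell. It is a {\em box CIVD} if every cell is a box or the difference of two boxes. Here a box is a product of $d$ intervals, possibly unbounded.
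\end{definition}

Implicit constants, and constants named $c$, depend only on $d$ and the exponent $t$ below. We write $x\asymp y$ for $x=\Theta(y)$. We assume that $\epsilon$ is below a suitable constant and prove $O(\epsilon)$-validity, which suffices after rescaling $\epsilon$. Cubes are closed in all estimates and half-open in the output. The cube $\lambda B$ is $B$ scaled by $\lambda$ about its center. Our algorithms run on a real RAM that can evaluate $\sqrt x$, $x^t$, and $x^{1/t}$. They do not use the floor function.

There are three difficulties. (1) Around each isolated cluster, the decomposition of \cite{CHLX} may refine $\Theta(\log n)$ scales. We observe that the influence of the cluster is a power of the distance to it, while that of the remaining points is almost constant. The two are comparable at only $O(\log(1/\epsilon))$ scales, and one wins outright at the others. (2) Locating these scales and choosing sites must take constant time per cell. We achieve this by keeping a summary of the distant points at every tree node. (3) A uniform grid in each remaining cube is too fine for the optimal bound in $\epsilon$. For the vector CIVD we refine only where a certain convex function is far from affine, and we show that the cost decays geometrically over the scales.

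\section{Influence Function}
\label{sec-inf}

As in \cite{CHLX}, $F(C,q)\ge0$ depends only on the multiset of vectors $p-q$, $p\in C$. A {\em $\beta$-perturbation} replaces each such vector $x$ by a vector $x'$ with $\norm{x'-x}\le\beta\norm{x}$. It may come from moving the points of $C$ or from moving $q$. The first two properties are those of \cite{CHLX}, with the scale factor written as a nonconstant power.

\begin{property}[Similarity Invariance]\label{p-sim}
Rotation about $q$ preserves $F(C,q)$. For some $t\ne0$, scaling by $\lambda>0$ about $q$ multiplies it by $\lambda^{-t}$.
\end{property}

\begin{property}[Locality]\label{p-loc}
For every $\epsilon>0$ there is $\beta>0$ such that, whenever $F(C,q)=M(C,q)$, a $\beta$-perturbation changes $F(C,q)$ by at most $\epsilon F(C,q)$.
\end{property}

\begin{property}[Subadditivity]\label{p-sub}
$F(A\cup A',q)\le F(A,q)+F(A',q)$ for disjoint $A,A'$.
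\end{property}

Clearly $M$ is then subadditive as well. The next lemma is essentially Lemma 1 of \cite{CHLX}.

\begin{lemma}\label{lm-pert}
Assume Property \ref{p-loc}. For every $\epsilon$ there is $\beta$ such that a $\beta$-perturbation of $A$ changes $M(A,q)$, and the influence of any subset attaining it, by at most $\epsilon M(A,q)$.
\end{lemma}
\begin{proof}
A subset attaining $M(A,q)$ satisfies the hypothesis of Property \ref{p-loc}. This proves the second claim and bounds the decrease of $M$. To bound the increase, apply the same argument to the inverse map, which is a $2\beta$-perturbation if $\beta\le1/2$. \qed
\end{proof}

Our algorithms use some further facts that hold in both examples.

\begin{definition}
$F$ is {\em regular} if it has Properties \ref{p-sim} and \ref{p-sub} with $t>0$, and the following hold.
\begin{enumerate}
\item[(R1)] For $\beta\le1/2$ and every $C\subseteq A$, a $\beta$-perturbation of $A$ changes $F(C,q)$ by $O(\beta)M(A,q)$.
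\item[(R2)] Replacing each vector by one whose length is within a constant factor changes $M(A,q)$ by at most a constant factor.
\item[(R3)] A set of $j$ coincident points at unit distance has influence $j$.
\end{enumerate}
\end{definition}

By (R1), a regular function has Property \ref{p-loc}, and Lemma \ref{lm-pert} holds with $\beta\asymp\epsilon$.

\section{Linear-Size Influence Decomposition}
\label{sec-dec}

Assume Properties \ref{p-sim}--\ref{p-sub}. Fix $\beta\le\epsilon$ so small that Lemma \ref{lm-pert} applies to all the $O(\beta)$-perturbations below. For regular $F$ we take $\beta\asymp\epsilon$.

\subsection{Box-tree (for Difficulty (1))}

We use the split tree of Callahan and Kosaraju \cite{CK}. It is a binary tree with the points of $P$ as leaves, and it is built in $O(n\log n)$ time. A node $v$ has a point set $P_v$, whose bounding box $R(v)$ has longest side $\ell(v)$. Call $v$ a {\em $\sigma$-node} if it is a highest node with $\ell(v)\le\sigma$. The $\sigma$-nodes partition $P$. We need the packing lemma and the well-separated pair decomposition of \cite{CK}, in the following form.
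\begin{enumerate}
\item[(T1)] For $\lambda\ge1$, a cube of side $\lambda\sigma$ meets the boxes of $O(\lambda^d)$ $\sigma$-nodes.
\item[(T2)] There are $O(n)$ pairs $(x_i,y_i)$ of points such that any distinct $p,p'\in P$ satisfy $\norm{p-x_i},\norm{p'-y_i}\le\norm{p-p'}/4$ for some $i$.
\end{enumerate}

A node of the {\em box-tree} is a cube $B$ of side $s=s(B)$, with a list $L(B)$ of $\beta s$-nodes. The root is $\R^d$, with $s=\infty$, and its list holds the root of the split tree. Algorithm \ref{alg-dec} builds the rest.

\begin{algorithm}[ht]
\caption{Decompose$(B)$}\label{alg-dec}
\begin{enumerate}
\item If no $R(v)$ with $v\in L(B)$ meets $3B$, declare $B$ {\em free} and return.
\item Let $K$ be the union of the sets $P_v$, $v\in L(B)$, for which $R(v)$ meets $5B$. Let $\delta$ be its $\ell_\infty$-diameter.
\item If $\delta>s/16$, {\em split} $B$ into $2^d$ equal children.
\item Otherwise {\em shrink} $B$ as follows. Pick $o\in K$ and write $S_r=\{x:\norm{x-o}_\infty\le r\}$. If $\delta>0$ and $S_{4\delta}$ meets $B$, create one child, a cube $B'$ of side $8\delta$ with $B\cap S_{4\delta}\subseteq B'\subseteq B$. If not, put $B'=\emptyset$. The region $B\setminus B'$ is a {\em shell}.
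\item For each child $B'$ and each $v\in L(B)$: if $R(v)$ is at distance at least $\max\{s(B')/\beta,s\}$ from $B'$, {\em record} $v$ at $B'$; otherwise put the $\beta s(B')$-nodes of the subtree of $v$ into $L(B')$. Recurse on each child.
\end{enumerate}
\end{algorithm}

The free cubes and shells partition $\R^d$. At a node $B$, each point of $P$ is either listed in $L(B)$ or recorded at $B$ or an ancestor. Recorded points lie outside $5B$, so $P\cap5B\subseteq K\subseteq6B$ in Step 2.

\begin{lemma}\label{lm-tree}
\begin{enumerate}
\item[(a)] If $B$ is shrunk, then $K=P\cap5B$, $S_{s/4}\subseteq4B$, and $B\subseteq S_{3s}$. The set $P\setminus K$ is at distance at least $s/2$ from $4B$. If $B$ has a child $B'$, then $K\subseteq3B'$, $B'\subseteq S_{12\delta}$, and $B'$ is split.
\item[(b)] All points listed in $L(B)$ are within distance $(1/\beta+\sqrt d)s(B)$ of $B$, and $\abs{L(B)}=O(\beta^{-2d})$.
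\item[(c)] The box-tree has $O(n)$ nodes and is built in $O(n\log n+n\beta^{-2d})$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The bounding box of $K$ meets $3B$ and has sides at most $s/16$. So $K$ is within $\ell_\infty$-distance $17s/16$ of $B$, which gives the first two sentences. The cube $B'$ has side $8\delta$ and meets $S_{4\delta}$, which gives both inclusions. Since $K\subseteq3B'$ and $\delta>s(B')/16$, it is split.

(b) Let $B'$ be a child of $B$, and suppose that $v\in L(B)$ is not recorded at $B'$. If $s(B)\le s(B')/\beta$, then $R(v)$ is within $s(B')/\beta$ of $B'$, and $\ell(v)\le s(B')$. Otherwise $B$ was shrunk and $R(v)$ meets $3B$, so $P_v\subseteq K\subseteq3B'$. This proves the distance bound, and (T1) bounds the list.

(c) A child has at most half the side of its parent, so nodes with sides in $[\sigma,2\sigma)$ have disjoint interiors. For a split node $B$, the cube $6B$ contains two points of $P$ at distance $\Theta(s)$. Charge $B$ to their pair in (T2). Then $s\asymp\norm{x_i-y_i}$ and $B$ is within $O(s)$ of $x_i$, so by volume each pair is charged $O(1)$ times. By (a), every other node except the root is a child of a split node. Each node takes time linear in the lengths of its list and its children's lists. \qed
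\end{proof}

\subsection{Cutting a Shell (for Difficulty (1))}

Consider a shrunk node $B$. Let $a(r)$ be the maximum influence of $\abs K$ coincident points at distance $r$. By Property \ref{p-sim}, $a(r)=a(1)r^{-t}$. Put $b_0=M(P\setminus K,o)$. A {\em level} of the shell is a number $b$ such that
\begin{equation}\label{eq-level}
b_0=O(b)\quad\text{and}\quad b=O(\max\{b_0,a(r)\})\ \text{ for all }0<r\le3s.
\end{equation}
For example, $b_0$ is a level. For the root we take $b=0$. A radius $r>0$ is {\em critical} if
\[
r\le\delta/\beta,\qquad\text{or}\qquad r\ge\beta s,\qquad\text{or}\qquad b>0\ \text{ and }\ \epsilon\le a(r)/b\le1/\epsilon .
\]
Start with $r=4\delta$ and repeat the following while $r<3s$.
\begin{itemize}
\item If $r$ is critical, divide the {\em ring} $S_{2r}\setminus S_r$ into cubes of side $r/4$. Keep those that meet $B$, call them {\em ring tiles of radius $r$}, and double $r$.
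\item Otherwise let $r'$ be the next critical radius, or $\infty$ if there is none. Output the {\em gap} $(B\cap S_{r'})\setminus S_r$, reading $S_0$ as empty, and set $r=r'$.
\end{itemize}
The critical radii in $[4\delta,3s]$ form at most three intervals, each with endpoint ratio $\beta^{-O(1)}$. So a shell has $O(\log(1/\beta))$ ring tiles and at most four gaps. Gaps avoid $B'$, because $B'\subseteq S_{12\delta}$.

A {\em tile} is a free cube or a ring tile. A ring tile lies in $4B$, at distance at least $3r/4$ from $K$ and at least $s/2$ from $P\setminus K$. Hence every tile of side $w$ is at distance at least $w/2$ from $P$. We will divide tiles into subcubes. A subcube $Q$ of a ring tile gives the cell $(Q\cap B)\setminus B'$, so all cells are boxes or differences of two boxes.

\begin{lemma}\label{lm-gap}
Every gap has one of two types.
\begin{enumerate}
\item {\em Near:} $M(P\setminus K,q)=O(\epsilon)M(K,q)$ throughout the gap. Any subset of $K$ whose cardinality is optimal for $\abs K$ coincident points is $O(\epsilon)$-valid there.
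\item {\em Far:} $M(K,q)=O(\epsilon)M(P\setminus K,q)$ throughout the gap. Any subset attaining $M(P\setminus K,o)$ is $O(\epsilon)$-valid there.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be in the gap and $r=\norm{q-o}_\infty$, so that $\delta/\beta\le r\le\beta s$. The vectors from $q$ to $K$ are an $O(\beta)$-perturbation of $\abs K$ copies of $o-q$. The vectors from $q$ to $P\setminus K$ are an $O(\beta)$-perturbation of those from $o$. By Lemma \ref{lm-pert}, $M(K,q)\asymp a(r)$ and $M(P\setminus K,q)\asymp b_0$, and the two stated subsets attain these two maxima up to a factor $1-O(\epsilon)$. The optimal cardinality is independent of $q$ by Property \ref{p-sim}.

By continuity, either $a(r)\ge b/\epsilon$ on the whole gap, or $a(r)\le\epsilon b$ on the whole gap. In the first case $b_0=O(\epsilon)a(r)$. In the second, (\ref{eq-level}) gives $b=O(b_0)$, so $a(r)=O(\epsilon)b_0$. Validity now follows from $M(P,q)\le M(K,q)+M(P\setminus K,q)$. \qed
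\end{proof}

\begin{theorem}\label{th-lin}
If $F$ has Properties \ref{p-sim}--\ref{p-sub}, then $P$ has a $(1-\epsilon)$-approximate box CIVD with $O(n\beta^{-d}\log(1/\beta))$ cells, where $\beta$ depends only on $F$ and $\epsilon$.
\end{theorem}
\begin{proof}
Take $b=b_0$. There are $O(n)$ gaps, which get their sites from Lemma \ref{lm-gap}, and $O(n\log(1/\beta))$ tiles. Divide a tile of side $w$ into $O(\beta^{-d})$ cubes of side at most $\beta w$, and give each an optimal site for its center. Moving $q$ within such a cube is an $O(\beta)$-perturbation, so Lemma \ref{lm-pert} applies. \qed
\end{proof}

Chen et al.\ ask whether local domination (recalled in Section \ref{sec-lb}) is necessary for small diagrams. It is not. The function $\norm{\sum_{p\in C}(p-q)}$ lets a distant point outweigh a near one, yet it has Properties \ref{p-sim}--\ref{p-sub} with $t=-1$, by the proof of Lemma \ref{lm-reg} below.

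\subsection{Influence Queries (for Difficulty (2))}

A {\em query} is a pair $(B,q)$ of one of two kinds: $B$ is free and $q\in B$; or $B$ is shrunk, $q\in4B\setminus\{o\}$, and $\norm{q-o}_\infty\ge4\delta$. Thus every point of a tile can be queried. An {\em answer} is an estimate of $M(P,q)$ with relative error $O(\beta)$, together with a site that is $O(\beta)$-valid at $q$.

When $v$ is recorded at a node $A$, we give all points of $P_v$ the same {\em frozen vector}. It goes from the center of $A$ to one fixed point of $P_v$.

\begin{lemma}\label{lm-sketch}
Given a query $(B,q)$, in $O(\beta^{-2d})$ time we can divide the points listed in $L(B)$ into $O(\beta^{-2d})$ groups and give each group one vector, so that these vectors and the frozen vectors form an $O(\beta)$-perturbation of $\{p-q:p\in P\}$.
\end{lemma}
\begin{proof}
If $v$ is recorded at $A\supseteq B$, then $q\in4A$, and both $\ell(v)$ and $s(A)$ are at most $\beta$ times the distance from $R(v)$ to $A$. So its frozen vector has relative error $O(\beta)$.

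The groups are the nodes of $L(B)$, with one exception. If $B$ is shrunk, the nodes inside $K$ are replaced by the $\sigma$-nodes below them, for $\sigma=\beta\min\{s,\norm{q-o}_\infty\}$. Since $\sigma\ge\beta\delta$, there are $O(\beta^{-d})$ of these by (T1). Each group has diameter $O(\beta)$ times its distance to $q$, so we use the vector from $q$ to any of its points. \qed
\end{proof}

For a free cube $W$ put $\eta(W)=1$. For a ring tile $W$ of radius $r$, write $a=a(r)$ and put
\[
\eta(W)=\min\Bigl\{1,\ \frac\delta r+\frac rs+\min\Bigl\{\frac ab,\frac ba\Bigr\}\Bigr\}.
\]
This number will measure how much the comparison between competing sites can vary across $W$.

\begin{lemma}\label{lm-red}
Let $F$ be regular. With $O(1)$ queries per shell we can compute a level and $O(\epsilon)$-valid sites for all gaps. The level satisfies $b\asymp b_0+a(s)$, and on a ring tile
\begin{equation}\label{eq-size}
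M(K,q)\asymp a,\qquad M(P\setminus K,q)\asymp b_0,\qquad M(P,q)\asymp a+b.
\end{equation}
Moreover, $\sum_W\eta(W)=O(n)$, where the sum is over all tiles.
\end{lemma}
\begin{proof}
By (R3), $a(r)=\abs Kr^{-t}$. For a shell other than the root's, let $b$ be the estimate of $M(P,q_0)$ at a point with $\norm{q_0-o}_\infty=s/4$. By Lemma \ref{lm-tree}(a), (R2), and subadditivity, $b\asymp b_0+a(s)$. Since $t>0$, this is a level. The same facts give (\ref{eq-size}).

A near gap gets the site $K=P\cap5B$. For a far gap, query a point $q_1$ whose radius is in the range of the gap, and let $C$ be the site returned. Then
\[
F(C\setminus K,q_1)\ge F(C,q_1)-M(K,q_1)\ge(1-O(\epsilon))M(P\setminus K,q_1).
\]
By (R1) applied to $P\setminus K$, the inequality between the two outer terms persists throughout the gap. So $C\setminus5B$ is $O(\epsilon)$-valid there.

The ring radii of a shell lie in $[4\delta,3s]$ and at least double from one ring to the next. Hence each of the three terms in $\eta$ is summed by a geometric series. The total is $O(1)$ per shell. \qed
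\end{proof}

\section{Vector CIVD}
\label{sec-vec}

\subsection{Problem Description and Properties of the Influence Function}

Fix $t>0$. Let $g(x)=x/\norm x^{t+1}$ and $G_C(q)=\sum_{p\in C}g(p-q)$. The influence is $F(C,q)=\norm{G_C(q)}$. For a unit vector $u$ define
\[
H(u,q)=\{p\in P:\langle u,p-q\rangle>0\},\qquad h(u,q)=\sum_{p\in P}\max\{0,\langle u,g(p-q)\rangle\}.
\]
Then $F(H(u,q),q)\ge h(u,q)$. Exchanging the maxima in $\max_C\max_u\langle u,G_C(q)\rangle$ gives $M(P,q)=\max_uh(u,q)$. So optimal sites are cut off by hyperplanes, as observed in \cite{CHLX}.

\begin{lemma}\label{lm-reg}
$F$ is regular.
\end{lemma}
\begin{proof}
Summing $h$ over the $2d$ signed coordinate directions shows, for any set $A$, that
\begin{equation}\label{eq-phi}
M(A,q)\le\sum_{p\in A}\norm{p-q}^{-t}\le2d\,M(A,q).
\end{equation}
This gives (R2). It also gives (R1), because a $\beta$-perturbation changes $g(x)$ by $O(\beta)\norm x^{-t}$. The other conditions are immediate. \qed
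\end{proof}

\subsection{Assignment Algorithm}

\begin{lemma}\label{lm-qvec}
After $O(\beta^{-3d})$ time per node, a query can be answered in $O(\beta^{-3d})$ time. The site returned is $H(u,q)$ for some $u$ with $h(u,q)\ge(1-O(\beta))M(P,q)$.
\end{lemma}
\begin{proof}
Fix a $\beta$-net of $O(\beta^{1-d})$ unit vectors. For each $u$ in the net, a node stores the part of $h(u,\cdot)$ due to all points recorded so far, computed from their frozen vectors. It gets this by adding $O(\beta^{-2d})$ terms to the value at its parent. A query adds the groups of Lemma \ref{lm-sketch} and returns the best $u$ with its value. Each point is approximated only once. So by (\ref{eq-phi}), the perturbation and the net each cause an error of $O(\beta)M(P,q)$. \qed
\end{proof}

It remains to divide the tiles (Difficulty (3)). Let $W$ be a tile with side $w$ and center $z_0$. Let $\eta=\eta(W)$, and let $m$ be the estimate of $M(P,z_0)$. By (R2), $M(P,\cdot)\asymp m$ on $W$.

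\begin{lemma}\label{lm-flat}
There are a function $\theta$ on $W$, computable in constant time, and a family $\mathcal C$ of sites with the following properties.
\begin{enumerate}
\item[(a)] For $C\in\mathcal C$, the function $\psi_C=F(C,\cdot)/m+\theta$ is convex and $O(\eta/w)$-Lipschitz on $W$.
\item[(b)] $H(u,z)\in\mathcal C$ whenever $z\in W$ and $h(u,z)\ge M(P,z)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $[f]_j=w^j\sup_W\norm{\nabla^jf}$. We choose $\mathcal C$ and a function $\phi$ such that, for $C\in\mathcal C$, the difference $F(C,\cdot)-\phi$ is a supremum of smooth functions $f$ with $[f]_1+[f]_2=O(\eta m)$. Then (a) holds for $\theta(q)=c\eta\norm{q-z_0}^2/w^2-\phi(q)/m$ with $c$ large. Let $\eta_0<1$ be a small constant.

{\em Case 1: $\eta\ge\eta_0$ or $a\le b$.} Take $\phi=0$ and let $\mathcal C$ contain all sites. The function $F(C,\cdot)$ is the supremum of the functions $f=\langle u,G_C\rangle$, and
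\[
[f]_1+[f]_2=O\Bigl(\sum_{p\in P}\frac{w}{\norm{p-z_0}}\,\norm{p-z_0}^{-t}\Bigr).
\]
By (\ref{eq-phi}) this is $O(m)$, which suffices if $\eta\ge\eta_0$. Otherwise $W$ is a ring tile with $m\asymp b$. The points of $K$ contribute $O(a)$ and the others $O(b\,r/s)$, for a total of $O(\eta m)$.

{\em Case 2: $\eta<\eta_0$ and $a>b$.} Now $m\asymp a$. Let $\mathcal C$ consist of the sites containing $K$. Put $D(q)=\abs K\,g(o-q)$ and $\phi=\norm D$. On $W$ we have $\norm D\asymp a$ and $[D]_j=O(a)$ for $j\le2$. For $C\in\mathcal C$ let
\[
Y(q)=G_C(q)-D(q)=\sum_{p\in K}\bigl(g(p-q)-g(o-q)\bigr)+G_{C\setminus K}(q).
\]
By the mean value theorem and (\ref{eq-size}), $[Y]_j=O(a\delta/r+b)=O(\eta a)$ for $j=0,1,2$. For small $\eta_0$ we get $\norm Y\le\norm D/2$, and
\[
f=F(C,\cdot)-\phi=\int_0^1\Bigl\langle\frac{D+\tau Y}{\norm{D+\tau Y}},Y\Bigr\rangle\,d\tau .
\]
The unit vector in the integrand has $[\,\cdot\,]_j=O(1)$ for $j\le2$. Hence $[f]_1+[f]_2=O(\eta a)$.

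For (b), suppose that $\langle u,p_0-z\rangle\le0$ for some $p_0\in K$. Then every $p\in K$ has
\[
\langle u,g(p-z)\rangle\le\norm{g(p-z)-g(p_0-z)}=O(\delta/r)\,r^{-t}.
\]
Thus $h(u,z)=O(\eta a)$, which is less than $M(P,z)/2$ for small $\eta_0$. \qed
\end{proof}

By (b), $\mathcal C$ contains an optimal site for every point of $W$. Therefore
\[
\psi=M(P,\cdot)/m+\theta=\max_{C\in\mathcal C}\psi_C
\]
is convex and $O(\eta/w)$-Lipschitz. For a cube $Q\subseteq W$ with center $z$, define
\[
\omega(Q)=\max_{z+y\in Q}\bigl(\psi(z+y)+\psi(z-y)-2\psi(z)\bigr).
\]
The maximized expression is convex in $y$, so the maximum is attained at a corner. Thus $2^d+1$ queries estimate $\omega(Q)$ to within $\epsilon$, if $\beta$ is a small enough constant times $\epsilon$. We run Algorithm \ref{alg-ref} on $W$.

\begin{algorithm}[ht]
\caption{Refine$(Q)$}\label{alg-ref}
\begin{enumerate}
\item If the estimate of $\omega(Q)$ exceeds $2\epsilon$, recurse on the $2^d$ equal subcubes of $Q$.
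\item Otherwise output $Q$, with the site returned by a query at its center.
\end{enumerate}
\end{algorithm}

\subsection{Algorithm Analysis}

The following lemma counts the cubes that are divided. In the plane, counting each level separately would lose a factor of $\log(1/\epsilon)$.

\begin{lemma}\label{lm-convex}
Let $d\ge2$, and let $\psi$ be convex and $\kappa$-Lipschitz on the unit cube $W$. Then $O((\kappa/\epsilon)^{d-1})$ dyadic subcubes $Q$ have $\omega(Q)>\epsilon$.
\end{lemma}
\begin{proof}
By scaling, assume $\kappa=1$. Extend $\psi$ to $\R^d$ by $\min_{y\in W}(\psi(y)+\norm{x-y})$ and mollify it slightly. We may thus assume that $\psi$ is smooth, convex, and $1$-Lipschitz everywhere, and count the cubes with $\omega>\epsilon/2$. Extend the dyadic grids to $\R^d$. For a grid cube $Q$ of side $s\le1$, let
\[
\mu(Q)=\int_Q\Delta\psi,\qquad E(Q)=s^{2-d}\mu(Q),\qquad \osc(Q)=\operatorname{diam}\nabla\psi(Q).
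\]
The {\em neighbors} of $Q$ are the grid cubes of side $s$ in $(4d+1)Q$, including $Q$. We claim that
\begin{gather}
\omega(Q)\le\sqrt d\,s\osc(Q),\qquad E(Q)\le d\,s\osc(Q)\le2ds,\label{eq-c1}\\
s\osc(Q)=O\bigl(\max\{E(Q'):Q'\text{ is a neighbor of }Q\}\bigr).\label{eq-c2}
\end{gather}
The first bound is the mean value theorem. The second follows by integrating each $\partial_i^2\psi$ along the $i$-th direction. The same integration gives $\mu(\lambda W)\le2d\lambda^{d-1}$.

For (\ref{eq-c2}), subtract the tangent plane at the center $z$ of $Q$, so that $\psi\ge\psi(z)=0$ and $\nabla\psi(z)=0$. Let $v=\nabla\psi(x)$ for some $x\in Q$, and consider the sphere of radius $\rho=2\sqrt d\,s$ about $z$. At a point $y$ of this sphere, the outward derivative is at least $\psi(y)/\rho\ge0$. On the cap where $\langle v,y-z\rangle\ge\rho\norm v/2$, convexity gives $\psi(y)\ge\langle v,y-x\rangle\ge\rho\norm v/4$. By the divergence theorem, the enclosed ball has $\mu$-measure $\Omega(s^{d-1}\norm v)$. This ball lies in $(4d+1)Q$, and (\ref{eq-c2}) follows.

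Call $Q$ {\em balanced} if all its neighbors $Q'$ have $E(Q')\le2E(Q)$. Start a walk at each cube that we wish to count. By (\ref{eq-c1}) and (\ref{eq-c2}), it can first step to a neighbor with $E>c\epsilon$, for a constant $c>0$. While the current cube is not balanced, step to a neighbor at which $E$ more than doubles. The walk ends, since $E\le2d$.

For $j\ge0$ let $\tau_j=2^jc\epsilon$, and let $\mathcal B_j$ be the set of final cubes with $\tau_j<E\le2\tau_j$. A walk ending in $\mathcal B_j$ has at most $j+1$ steps. So each member of $\mathcal B_j$ lies in $O(j+1)W$ and is the end of $O((j+1)^d)$ walks.

Suppose that $Q'\subseteq Q$ are both in $\mathcal B_j$, with sides $s'$ and $s$. Since $Q$ is balanced,
\[
\tau_j<E(Q')\le d\,s'\osc(Q)=O(s'/s)\,E(Q)=O(s'/s)\,\tau_j .
\]
Hence $s'\asymp s$, and the members of $\mathcal B_j$ have bounded overlap. By (\ref{eq-c1}), each has side at least $\tau_j/(2d)$. As $d\ge2$, each has $\mu(Q)=s^{d-2}E(Q)=\Omega(\tau_j^{d-1})$. Therefore $\abs{\mathcal B_j}=O((j+1)^{d-1}\tau_j^{1-d})$. The number of walks is
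\[
O\Bigl(\epsilon^{1-d}\sum_{j\ge0}(j+1)^{2d-1}2^{-j(d-1)}\Bigr)=O(\epsilon^{1-d}),
\]
as required. \qed
\end{proof}

\begin{theorem}\label{th-vec}
For every $t>0$, a $(1-\epsilon)$-approximate vector box CIVD with $O(n/\epsilon^{d-1})$ cells can be built in $O(n\log n+n/\epsilon^{4d})$ time. Each site is given as the set of points of $P$ in a halfspace, in a box, or in a halfspace minus a box.
\end{theorem}
\begin{proof}
Lemma \ref{lm-red} handles the gaps. Let $Q$ be a cube output by Refine, with center $z$ and site $C$. Then $\omega(Q)\le3\epsilon$, $C\in\mathcal C$, and $\psi_C(z)\ge\psi(z)-O(\epsilon)$. Since $\psi_C$ is convex and $\psi_C\le\psi$, every $z+y\in Q$ satisfies
\begin{align*}
\psi_C(z+y)&\ge2\psi_C(z)-\psi_C(z-y)\\
&\ge2\psi(z)-\psi(z-y)-O(\epsilon)\ \ge\ \psi(z+y)-O(\epsilon).
\end{align*}
So $C$ is $O(\epsilon)$-valid on $Q$.

A cube is divided only if $\omega>\epsilon$. By Lemma \ref{lm-convex}, a tile $W$ therefore yields $O(1+(\eta(W)/\epsilon)^{d-1})$ cells. There are $O(n\log(1/\epsilon))$ tiles, and $\sum\eta(W)^{d-1}\le\sum\eta(W)=O(n)$. This gives $O(n/\epsilon^{d-1})$ cells and as many queries, up to a constant factor. The time bound follows from Lemmas \ref{lm-tree} and \ref{lm-qvec}. \qed
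\end{proof}

\begin{corollary}\label{cor-avd}
$\R^d$ can be partitioned into $O(n/\epsilon^{d-1})$ boxes and differences of two boxes, each with one point of $P$ that is a $(1+\epsilon)$-approximate nearest neighbor of all its points.
\end{corollary}
\begin{proof}
The function $F(C,q)=\max_{p\in C}1/\norm{p-q}$ has Properties \ref{p-sim}--\ref{p-sub}, with $t=1$ and $\beta\asymp\epsilon$. Its optimal sites can be taken to be single points. Here $a(r)=1/r$, and $b=1/s$ is a level, so again $\sum\eta(W)=O(n)$. On a tile put $m=M(P,z_0)$. If $\eta\ge\eta_0$, let $\mathcal C$ consist of all single points and let $\phi=0$. Otherwise $r/s<\eta_0$, so all nearest neighbors lie in $K$. In that case let $\mathcal C$ consist of the single points of $K$, and let $\phi(q)=1/\norm{o-q}$. In both cases $f=F(C,\cdot)-\phi$ has $[f]_1+[f]_2=O(\eta m)$. So Lemma \ref{lm-flat}(a) holds, and $\mathcal C$ contains an optimal site for each point of the tile. The proof of Theorem \ref{th-vec} now applies, with exact answers to the queries. \qed
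\end{proof}

\section{Density-based CIVD}
\label{sec-den}

\subsection{Problem Description and Properties of the Influence Function}

Dropping the volume of the unit ball, the influence is
\[
F(C,q)=\abs C\big/\max_{p\in C}\norm{p-q}^d .
\]
It is subadditive, since the enclosing radius of a union is at least that of each part. If all distances change by a factor of at most $\lambda$, then $F$ changes by a factor of at most $\lambda^d$. Hence $F$ is regular, with $t=d$.

\subsection{Assignment Algorithm}

As in \cite{CHLX}, we use the fact that points are recorded in nearly decreasing order of distance.

\begin{lemma}\label{lm-qden}
After $O(\beta^{-3d})$ time per node, a query can be answered in $O(\beta^{-3d})$ time. The site returned is the set of points of $P$ in a ball.
\end{lemma}
\begin{proof}
Regard each recorded node as a group. List the groups in batches: one batch for each node on the path from the root down to $B$, holding the groups recorded there, and a last batch holding the groups of Lemma \ref{lm-sketch}. Sort each batch by decreasing vector length. Let $\xi_i$ be the vector length of the $i$-th group, and let $n_i$ be the number of points in that group and all later ones.

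These $n_i$ points are within distance $(1+c\beta)\xi_i$ of $q$. For points in the same batch, this follows from Lemma \ref{lm-sketch}. If group $i$ is recorded at $A$, then $\xi_i\ge s(A)/\beta$, and all points of later batches are listed in $L(A)$. For these points it follows from Lemma \ref{lm-tree}(b). So the ball of radius $(1+c\beta)\xi_i$ about $q$ gives a site of influence at least $(1-O(\beta))n_i/\xi_i^d$.

Conversely, let $C$ be an optimal site with enclosing radius $\rho$, and let $i$ be the first group that meets $C$. Then $n_i\ge\abs C$ and $\xi_i\le(1+O(\beta))\rho$. Thus an index maximizing $n_i/\xi_i^d$ answers the query.

For recorded groups, $n_i$ and $\xi_i$ do not depend on $q$. Each node sorts its own batch and stores the best pair found so far on its path. A query then has to sort only the last batch. \qed
\end{proof}

\begin{theorem}\label{th-den}
A $(1-\epsilon)$-approximate density-based box CIVD with $O(n/\epsilon^d)$ cells can be built in $O(n\log n+n/\epsilon^{4d})$ time. Each site is given as the set of points of $P$ in a ball, in a box, or in a ball minus a box.
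\end{theorem}
\begin{proof}
Lemma \ref{lm-red} handles the gaps. On a tile $W$ of side $w$, call a site {\em competitive} if it is $\frac12$-valid at some point of $W$. We claim that $\log(F(C,\cdot)/F(C',\cdot))$ is $O(\eta/w)$-Lipschitz on $W$ for any competitive $C,C'$. Let $\eta_0<1$ be a small constant.
\begin{enumerate}
\item If $\eta\ge\eta_0$, the claim holds because every $\log F(C,\cdot)$ is $O(1/w)$-Lipschitz.
\item If $\eta<\eta_0$ and $a\le b$, then $M(K,q)=O(\eta)M(P,q)$ by (\ref{eq-size}). So a competitive site contains a point outside $K$, and its enclosing radius is at least $s/2$. Hence $\log F(C,\cdot)$ is $O(1/s)$-Lipschitz, and $1/s\le\eta/r$.
\item If $\eta<\eta_0$ and $a>b$, then a site with a point outside $K$ has influence $O(a(s)+b_0)=O(b)=O(\eta a)$. So competitive sites lie in $K$. For $p\in K$, the gradient of $\log\norm{q-p}-\log\norm{q-o}$ is $O(\delta/r^2)$. Hence $\log F(C,q)+d\log\norm{q-o}$ is $O(\eta/r)$-Lipschitz.
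\end{enumerate}
This proves the claim. Divide $W$ into $O(1+(\eta/\epsilon)^d)$ equal cubes of side at most $\epsilon w/\eta$, and give each the site returned at its center. Comparing this site with an optimal site at any other point of the cube, the claim shows that it is $O(\epsilon)$-valid there. Since $\sum\eta(W)=O(n)$, there are $O(n/\epsilon^d)$ cells and queries. Lemmas \ref{lm-tree} and \ref{lm-qden} give the time bound. \qed
\end{proof}

\section{Lower Bounds}
\label{sec-lb}

\subsection{General Influence Functions}

The {\em local domination} property of \cite{CHLX} asks for a polynomial $\mathcal P$ with the following property for small $\epsilon$. If $p\in P'\subseteq P$ and $\mathcal P(n)\norm{q-p}<\epsilon\norm{q-p'}$ for all $p'\in P\setminus P'$, then $M(P',q)>(1-\epsilon)M(P,q)$.

\begin{theorem}\label{th-gen}
There is an influence function with Properties \ref{p-sim} and \ref{p-loc} and local domination such that every $\frac34$-approximate CIVD of $n$ equally spaced collinear points uses $\Omega(n\log n)$ distinct sites.
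\end{theorem}
\begin{proof}
Let $r_1\le\dots\le r_k$ be the distances from $q$ to the points of $C$. Put $F(C,q)=(1+\chi)/r_1$, where $\chi=0$ if $k=1$, and otherwise
\[
\chi=\max\Bigl\{0,\ 1-\Bigl|\log_4\frac{r_2}{k^2r_1}\Bigr|-\Bigl|\log_4\frac{r_k}{k^2r_1}\Bigr|\Bigr\}.
\]
Property \ref{p-sim} holds with $t=1$. A $\beta$-perturbation multiplies each $r_i$ by a factor in $[1-\beta,1+\beta]$, which gives Property \ref{p-loc}. For local domination take $\mathcal P(n)=8n^2$, and consider a site $C\not\subseteq P'$. If $\chi=0$, it is no better than the nearest point of $P$, which is in $P'$. If $\chi>0$, then $r_1>r_k/(4n^2)>2\norm{q-p}$, so it is worse than $\{p\}$. Thus $M(P',q)=M(P,q)$.

Let $P=\{1,\dots,n\}$ on a line. For each $i\le n/2$ and each power of two $k$ with $32\le k\le n/22$, consider the test point $q=i+r$, where $r=10/k<1/3$. There are $\Omega(n\log n)$ test points. The site $\{i\}\cup\{i+10k+1,\dots,i+11k-1\}$ has $\chi\ge1-2\log_41.1>0.8$. So any $\frac14$-valid site $C$ has influence greater than $1/r$.

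A site without $i$ has $r_1\ge2r$, and so has influence at most $1/r$. Hence $i\in C$ and $\chi>0$. It follows that every other point $p\in C$ satisfies
\[
\abs C^2r/8<\abs{p-i}<8\abs C^2r .
\]
For given $C$ and $i$, this leaves $O(1)$ choices of $k$. It also shows that $i$ is at distance at least $\operatorname{diam}(C)/128$ from the rest of $C$, which leaves $O(1)$ choices of $i$. So each site serves $O(1)$ test points. \qed
\end{proof}

\subsection{Dependence on $\epsilon$}

A difference of two boxes is a union of at most $2d$ boxes. So we may assume here that all cells are boxes. Let $e=(1,\dots,1)/\sqrt d$. The first construction adapts the lower bound for nearest neighbors in \cite{AM}.

\begin{theorem}\label{th-lbvec}
For every $t>0$, some sets of $n$ points need $\Omega(n/\epsilon^{d-1})$ cells in any $(1-\epsilon)$-approximate vector box CIVD.
\end{theorem}
\begin{proof}
Take $\lfloor n/2\rfloor$ pairs $o_j\pm e$, with the centers $o_j$ on the line $\R e$, and one more point if $n$ is odd. Let $Z_j$ be a cube of small constant side centered at $o_j$. Place the pairs so far apart that all points outside pair $j$ contribute at most $\epsilon$ to any influence in $Z_j$.

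For $q\in Z_j$ write $x=\langle q-o_j,e\rangle$. Each point of the pair has influence close to $1$, and the two together have influence below $1/2$. The two single influences differ by $\Theta(\abs x)$. So there is a constant $c$ such that, for $x\ge c\epsilon$, a valid site contains $o_j+e$ and not $o_j-e$. For $x\le-c\epsilon$ the reverse holds. No cell meets both of these parts of $Z_j$.

In each $\frac12Z_j$ choose $\Omega(\epsilon^{1-d})$ test points with $x=c\epsilon$ and pairwise $\ell_1$-distances at least $4\sqrt d\,c\epsilon$. A box containing two test points of $Z_j$ contains their coordinatewise minimum. That point lies in $Z_j$ and has $x\le-c\epsilon$, which is impossible. A box containing a test point $q$ of $Z_j$ and a test point of a pair earlier on the line contains $q-2c\epsilon e$, which is also impossible. Hence all test points lie in different cells. \qed
\end{proof}

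\begin{theorem}\label{th-lbden}
For $n\ge9\epsilon^{-3/4}$, some sets of $n$ points need $\Omega(n/\epsilon^{d-3/4})$ cells in any $(1-\epsilon)$-approximate density-based box CIVD.
\end{theorem}
\begin{proof}
Let $J=\lfloor\epsilon^{-1/4}\rfloor$, $k=J^3$, and $\sigma=J/(J+1)$. On the line $\R e$, place points at the coordinates $-i$ for $0\le i\le4k$, and $j/\sigma$ for $1\le j\le4k$. Let $\nu$ be the measure with density $1$ on the negative half-line and density $\sigma$ on the positive one. A closed interval $I$ between two of the points contains exactly $1+\nu(I)$ of them.

Describe $q$ by its coordinate $x$ along the line and its distance $y$ from the line. Let $Z$ be an axis-parallel cube of side $\Theta(k)$ on which $\abs x\le k/(4\sqrt d)$ and $k\le y\le2k$. For $q\in Z$ put
\[
N(\rho)=1+\nu([x-\rho,x+\rho]),\qquad\varphi(\rho)=N(\rho)\,(y^2+\rho^2)^{-d/2},
\]
and let $\rho^*$ maximize $\varphi$. As $J\to\infty$, the function $k^{d-1}\varphi(k\zeta)$ differs uniformly by $o(1)$ from $2\zeta((y/k)^2+\zeta^2)^{-d/2}$. The latter has its unique maximum at $\zeta=y/(k\sqrt{d-1})$. So $k/(2\sqrt d)\le\rho^*\le3k$ for large $J$. Since $N$ is affine for $\rho>\abs x$, we have $\varphi'(\rho^*)=0$, and $\varphi''=O(\varphi(\rho^*)/k^2)$ near $\rho^*$. Consequently
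\begin{equation}\label{eq-taylor}
\varphi(\rho)\ge(1-O(J^{-4}))\,\varphi(\rho^*)\qquad\text{if }\abs{\rho-\rho^*}=O(J).
\end{equation}

As $j$ runs through $J$ consecutive integers, $j/\sigma=j+j/J$ takes every fractional part $0,1/J,\dots,(J-1)/J$. So there are $i,j\in[1,4k]$ with $j/\sigma=x+\rho^*+O(J)$ and $\abs{j/\sigma-i-2x}\le1/J$. The interval $[-i,j/\sigma]$ lies in some $[x-\rho,x+\rho]$ with $\rho=\rho^*+O(J)$, and is shorter than it by at most $1/J$. It therefore holds at least $N(\rho)-1/J$ points. By (\ref{eq-taylor}),
\[
M(P,q)\ge(1-O(J^{-4}))\,\varphi(\rho^*).
\]

Now let $C$ be any nonempty site. Let $x_C$ be the midpoint of its two extreme coordinates, and let $\rho=O(k)$ be the larger distance from $x$ to these coordinates. A part of $[x-\rho,x+\rho]$ of length $2\abs{x-x_C}$ lies outside the span of $C$. Since $\sigma\ge1/2$, we get $\abs C\le N(\rho)-\abs{x-x_C}$. Hence
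\[
F(C,q)\le\bigl(1-\Omega(\abs{x-x_C}/k)\bigr)\,\varphi(\rho^*).
\]
As $\epsilon\le J^{-4}$, the site $C$ is valid at $q$ only if $\abs{x-x_C}=O(k/J^4)=O(1/J)$.

The range of $x$ over a box is the sum of its side lengths divided by $\sqrt d$. So each cell meets $Z$ in volume $O(J^{-d})$, and $Z$ meets $\Omega(J^{4d})$ cells.

Finally, take $\lfloor n/(8k+1)\rfloor$ distant copies of this set, and put any remaining points far away. A site that is valid in the cube $Z$ of one copy is a nonempty subset of that copy. So different copies need different cells, and the total is $\Omega(nJ^{4d-3})$. \qed
\end{proof}

\subsection{Construction Time}

We consider algebraic computation trees with arithmetic operations, roots of bounded order, and sign tests. For rational $t$, our algorithms run in this model. We use Ben-Or's bound \cite{BO}: for a tree of depth $T$ with $n$ real inputs, the sets of inputs that reach the various leaves have $2^{O(n+T)}$ connected components in total.

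\begin{theorem}\label{th-time}
Let $\epsilon\le1/20$. Any algebraic computation tree that outputs the cells of a $(1-\epsilon)$-approximate box CIVD, either vector or density-based, has depth $\Omega(n\log n)$.
\end{theorem}
\begin{proof}
Let the input points lie on the first coordinate axis, and let the tree have depth $T$. It outputs $O(T)$ cells, each meeting the axis in at most two intervals. With $O(T)$ more steps we compute these intervals and test which have positive length. It suffices to show that no component of a leaf contains two inputs of distinct points in different orders. For then $2^{O(n+T)}\ge n!$.

Suppose that one does, and join the two inputs by a path in the component. The computed values are continuous along the path, so all positive lengths stay above some $\lambda>0$. Consider the first moment at which input points collide. Just before it, the input is legal and contains a set $K$ with $\abs K\ge2$ and arbitrarily small diameter $\delta$, whose distance to the other points is bounded below.

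For a large constant $\Lambda$, take points $q_-$ and $q_+$ at distance about $\Lambda\delta$ to the left and right of $K$. Choose them interior to intervals $I_-$ and $I_+$, with sites $C_-$ and $C_+$. For small $\delta$, the closures of $I_-$ and $I_+$ cover $[q_-,q_+]$, because this segment is shorter than $\lambda$. Validity at $q_\pm$ forces each $C_\pm$ to contain more than nine tenths of $K$.

A site is invalid on some open interval between any two of its points. For the density, this happens next to either point. For the vector influence, it happens around a zero of $G_C$, which changes sign between consecutive points of $C$. So the closure of $I_\pm$ contains at most one point of $C_\pm$, and $\abs{C_-\cap C_+\cap K}\le2$. This is a contradiction if $\abs K\ge3$. If $\abs K=2$, both sites contain $K$. Then both are invalid next to a point of $K$ (density) or around the midpoint of $K$ (vector), again a contradiction. \qed
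\end{proof}

\end{document}
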